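\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
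\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathfrak V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Stratified homotopy types of moduli of Gorenstein curves]{Stratified homotopy types of moduli stacks of Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ørsnes Jansen proved that the exit path $\infty$-category of the moduli stack of stable curves is a $1$-category, the Charney--Lee category. We extend this theorem to curves with colliding marked points and with singularities in a series containing types $A$ and $D$ and all Gorenstein singularities of genus at most two. For local complete intersection curves, we determine exactly when the exit path $\infty$-category remains a $1$-category. The compactifications of Hassett and Schubert and Smyth's stacks of $m$-stable curves have this property, while one of Battistella's does not. For the first Artin stacks of the Hassett--Keel program we obtain an explicit $(2,1)$-category.
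\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{Background and aim.} The boundary of $\Mbar_{g,n}$ is governed by systems of disjoint circles on a surface and the Dehn twists about them. Charney and Lee organised these into a category with the rational homology of $\Mbar_g$ (\cite{CL}), and Ebert and Giansiracusa showed that this category has the homotopy type of the stack (\cite{EG}). Ørsnes Jansen then identified its opposite with the exit path $\infty$-category of $\Mbar_{g,n}$, whose representations are the constructible sheaves (\cite{OJ}). In particular, $\Mbar_{g,n}$ is a \textit{stratified $K(\pi,1)$}: it admits an exit path $\infty$-category, and this is equivalent to a $1$-category. Exit path $\infty$-categories are now known to exist in great generality (\cite{HPT}), but we know of no calculation for moduli stacks of curves with worse than nodal singularities.

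The stack of stable curves is one of many open substacks of the stack of all curves, and birational geometry has produced a long list of others. We ask which of them are stratified $K(\pi,1)$'s, and what replaces the category of Charney and Lee. We answer both questions for stacks of local complete intersection curves that are unions of equisingularity classes, and for stacks of arbitrary Gorenstein curves that are defined by conditions on the dual graph.

\medskip

\textbf{Main results.} Fix $g,n$ with $2g-2+n>0$. Let $\mathcal G_{g,n}$ be the stack of reduced connected projective Gorenstein curves of genus $g$ with $n$ smooth marked points, which may coincide. We stratify it by the Euler characteristic of the punctured curve. On $\Mbar_{g,n}$ this gives the same constructible sheaves as the stratification by dual graphs. An open substack is \textit{saturated} if it is a union of equisingularity classes.

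In Definition \ref{series} we recall a series of singularities $A_{k,m}$, obtained by adding $m$ branches to $A_k$. It contains $A_k$, $D_k$, Giusti's space curves $S_k$ and all Gorenstein singularities of genus one or two. We call a pointed curve \textit{admissible} if its singularities are nodes or of type $A_{k,m}$, it has no dangling rational component, and it has no unmarked rational bridge between two nodes (Definition \ref{admissible}).

Let $S$ be a surface of type $(g,n)$ with mapping class group $\Gamma$. We replace systems of disjoint circles by \textit{vanishing systems}. These are explicit, usually infinite, sets $\sigma$ of circles and arcs on $S$ (Definition \ref{system}). The twists about the elements of $\sigma$ generate a subgroup $\Delta_\sigma$ of the mapping class group of the subsurface filled by $\sigma$. A saturated stack $\X$ of admissible curves singles out a set of vanishing systems, and we make them the objects of a $(2,1)$-category $\CL(\X)$ with
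\[
\Hom(\sigma,\tau)=\{\gamma\in\Gamma\mid \tau\subseteq\gamma\sigma\}\hq\Delta_\sigma .
\]

\begin{theorem*}[\ref{main}, \ref{finite} and \ref{exodromy}]
Let $\X\subseteq\mathcal G_{g,n}$ be a saturated open substack of admissible curves. Then $\X$ admits an exit path $\infty$-category, which is equivalent to $\CL(\X)$. Hence
\[
\Shv^{\mathrm{cbl}}(\X;\mathcal C)\simeq\Fun(\CL(\X),\mathcal C)
\]
for every compactly generated $\infty$-category $\mathcal C$. The category $\CL(\X)$ is equivalent to a $1$-category if and only if $\X$ is Deligne--Mumford.
\end{theorem*}

For $\X=\Mbar_{g,n}$ this is the main theorem of \cite{OJ}. It also applies to Hassett's stacks for all weights, to Schubert's pseudostable curves, to Smyth's $m$-stable curves, and to the Artin stacks $\Mbar_{g,n}(\alpha)$ for $g\geq3$ and $\alpha\geq 2/3$ (Example \ref{examples}). The stack need not be smooth or separated. Our second result shows that admissibility is forced.

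\begin{theorem*}[\ref{sharp}]
Let $\X\subseteq\mathcal G_{g,n}$ be a saturated open substack containing $\M_{g,n}$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item every singularity occurring in $\X$ is a complete intersection or of type $A_{k,m}$ (this is automatic for $g\leq2$);
\item whether a Gorenstein curve belongs to $\X$ depends only on its dual graph.
\end{enumerate}
Then $\X$ is a stratified $K(\pi,1)$ if and only if it is Deligne--Mumford and all its curves are admissible.
\end{theorem*}

Necessity holds without saturation. It shows that Battistella's smooth and proper compactification $\Mbar{}^{(1)}_{2,2}$ is not a stratified $K(\pi,1)$. For $ADE$ singularities the failure is limited: with no stability condition at all, the exit path $\infty$-category is a $(2,1)$-category (Proposition \ref{two}).

\begin{remark*}
We do not treat non-Gorenstein curves or marked singular points. If neither (i) nor (ii) holds, we prove only that no singularity occurring in a stratified $K(\pi,1)$ deforms to $E_6$.
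\end{remark*}

\textbf{Earlier work.} Several local ingredients have precedents. The geometric monodromy is injective for types $A$ and $D$ by Birman--Hilden and Perron--Vannier (\cite[\S 9.4]{FM}, \cite{PV}). It is not injective for $E_6$ by Wajnryb (\cite{Waj}); see \cite{PS} for other plane singularities. Chen and Yu relate adding a branch to adding a marked point, and deduce that the discriminant complement of $S_k$ is aspherical (\cite{CY}); for genus one see \cite{LP}. To build versal families we use Knudsen's stabilisation (\cite{Knu}), which is here a Kustin--Miller unprojection (\cite{KM}). Strata are described by crimping data, as in \cite{vdW}. The new points are the identification of all local exit paths with vanishing systems and the global calculation.

\medskip

\textbf{Outline of paper.} Sections \ref{stacks} and \ref{surfaces} introduce the stacks and the categories. Section \ref{versal} constructs versal families and computes their monodromy. Section \ref{inductive} classifies their exit paths by induction on the number of added branches. The global calculation and its converse are in Section \ref{global}. Where \cite{OJ} uses the Harvey bordification and proper descent, we show directly that the exit paths ending at a fixed smooth curve form the poset of vanishing systems. An appendix treats adjacency to $E_6$.

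\medskip

\textbf{Notation and conventions.} We work over $\C$ and use the same symbol for a stack and its underlying topological stack. Open substacks of $\mathcal G_{g,n}$ are assumed to contain $\M_{g,n}$. Fibres of maps of $\infty$-groupoids are homotopy fibres, and $\Pi^\simeq$ is the core of an $\infty$-category $\Pi$.

\section{Moduli stacks of Gorenstein curves}\label{stacks}

\subsection{A series of singularities}

A reduced curve singularity with $r$ branches and delta invariant $\delta$ has \textit{genus} $h=\delta-r+1$ and \textit{Milnor number} $\mu=2h+r-1$. It is Gorenstein if and only if its conductor has colength $2\delta$ in the normalisation.

\begin{definition}\label{series}
Let $k\geq2$ and $m\geq0$. Put $\OO^+=\C[x,u]/(u^2-x^{k-1})$, and let $\lambda\colon\OO^+\to\C$ take the coefficient of $u$ in the basis $x^i,x^iu$. The singularity $A_{k,m}$ has coordinate ring
\begin{equation}\label{ring}
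\Big\{(f,f_1,\dots,f_m)\in\OO^+\times\prod_{i=1}^m\C[z_i]\ \Big|\ f_i(0)=f(0),\ \lambda(f)=\sum_i f_i'(0)\Big\}.
\end{equation}
The one or two branches coming from $\OO^+$ are its \textit{outer} branches.
\end{definition}

For $m=0$ the ring is generated by $x$ and $w=xu$, so $A_{k,0}=A_k$. For $m=1$ we get $x(u^2-x^{k-1})=0$, which is $D_{k+1}$. For $m=2$ we get
\[
x(u_1-u_2)=u_1u_2-x^{k-1}=0,
\]
which is $S_{k+2}$ if $k\geq3$. In general $\delta=\delta(A_k)+m$, and the conductor is the product of that of $A_k$ with the ideals $(z_i^2)$. So $A_{k,m}$ is Gorenstein, with $h=\lfloor k/2\rfloor$ and $\mu=k+m$.

We use the classification of Gorenstein singularities of small genus. In genus zero there is only the node. In genus one there are only the elliptic $(m+1)$-fold points $A_{2,m}$, and $A_{3,m}\cong A_{2,m+1}$ (\cite[Appendix A]{Smy1}). In genus two there are only $A_{4,m}$ and $A_{5,m}$ (\cite[\S 2]{Bat}).

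A \textit{collision} is a smooth point carrying at least two marked points. A \textit{special point} is a singular point or a collision, and its preimages in the normalisation are its \textit{branches}. The node $xy=0$, the curve $A_{k,m}$ and the collision $0\in\mathbb A^1$ have normalisations consisting of lines, with coordinates $z_\beta$ indexed by the branches. A torus $\T\subseteq(\C^*)^r$ acts on each of these models. For the node and the collision it is the full torus. For $A_{k,m}$ it is the $\Gm$ which gives weight $1$ to the outer coordinates and the weight of $u$ to the $z_i$.

\begin{lemma}\label{automorphisms}
An automorphism of one of these germs that fixes every branch acts on the cotangent lines of the branches through $\T$. A permutation of the branches is induced by an automorphism if $h\leq1$, or if it preserves the set of outer branches.
\end{lemma}
\begin{proof}
Only $A_{k,m}$ needs an argument. Suppose that $z_\beta$ is scaled by $a_\beta$ to first order, and let $c_\beta$ be the conductor exponent. A generator of the dualising module has a pole of order $c_\beta$ on $\beta$ and is unique up to a unit. So $a_\beta^{c_\beta-1}$ is independent of $\beta$. The exponent $c_\beta-1$ is $1$ on the added branches and is the weight of $u$ on the outer ones. This proves the first claim unless $k\geq5$ is odd. In that case every function has the same derivative on both outer branches, taking $x$ as coordinate, so the two outer scalars agree. The second claim is visible in \eqref{ring}.
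\end{proof}

\subsection{The stratified stacks}

The stack $\mathcal G_{g,n}$ is algebraic and locally of finite type, with quasi-compact separated diagonal (see Hall's appendix to \cite{Smy2}). We write $C$ for a curve together with its marked points, and $N$ for its normalisation. The \textit{depth} of $C$ is
\[
d(C)=\sum_{y\text{ singular}}\mu(y)+n-|\{p_1,\dots,p_n\}|=\chi(C\smallsetminus\{p_1,\dots,p_n\})+2g-2+n .
\]
It is upper semicontinuous (\cite{BG}), so it defines a stratification over $\mathbb N^{\mathrm{op}}$ with open stratum $\M_{g,n}$. The depth of a stable curve is its number of nodes.

Two curves are \textit{equisingular} if there is an orientation preserving homeomorphism between them which respects the marked points and is an analytic isomorphism near the singular points. The \textit{dual graph} of $C$ is a coarser invariant. It has a vertex for each component of $N$ and each special point, weighted by the genus and decorated by the marked points, and an edge for each branch.

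\begin{definition}\label{admissible}
Call the branches and marked points the \textit{distinguished points} of $N$. The curve $C$ is \textit{admissible} if
\begin{enumerate}
\item its singularities are nodes or of type $A_{k,m}$;
\item no rational component of $N$ has exactly one distinguished point (such a component is called \textit{dangling});
\item no rational component of $N$ has as its only distinguished points two branches of nodes.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
The following stacks are saturated and consist of admissible curves.
\begin{enumerate}
\item Hassett's weighted stable curves (\cite{Has}), and Schubert's pseudostable curves for $g\geq3$ (\cite{Sch}).
\item Smyth's $m$-stable curves of genus one (\cite{Smy1}), and more generally the $Q$-stable curves of \cite{BKN}.
\item The $\alpha$-stable curves of \cite{AFSW} for $g\geq3$ and $\alpha\geq2/3$.
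\end{enumerate}
The stacks in (1) and (2) are Deligne--Mumford and have singularities of genus at most one. A dangling component would carry the vector field $z^2\partial_z$, and a bridge between nodes the vector field $z\partial_z$. In (3) the singularities are $A_1,\dots,A_4$, and ampleness of $\omega_C(\sum p_i)$ excludes both kinds of component.
\end{example}

For an open substack $\X$, let $T_\bullet$ be the analytified \v Cech nerve of a smooth atlas and put $\Shv(\X)=\varprojlim\Shv(T_\bullet)$, as in \cite{OJtool}. A sheaf is \textit{constructible} if it is locally constant on the strata of $T_0$. Following \cite{OJ}, we say that $\X$ \textit{admits an exit path $\infty$-category} if
\begin{enumerate}
\item $\Shv^{\mathrm{cbl}}(\X)\subseteq\Shv(\X)$ is closed under limits and colimits;
\item $\Shv^{\mathrm{cbl}}(\X)\simeq\Fun(\Pi(\X),\mathcal S)$ for a small idempotent complete $\infty$-category $\Pi(\X)$;
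\item pullback from the stratifying poset preserves limits.
\end{enumerate}
Then $\Pi(\X)^{\mathrm{op}}$ is the $\infty$-category of atomic constructible sheaves.

\section{Vanishing systems and their categories}\label{surfaces}

Fix a closed oriented surface $S$ of genus $g$ with a set $P$ of $n$ marked points. Let $\Gamma$ be the mapping class group fixing $P$ pointwise. A \textit{cycle} is an isotopy class of simple closed curves in $S\smallsetminus P$ that are not null-homotopic there. An \textit{arc} is an isotopy class of embedded arcs between two distinct marked points. We write $t_v$ for the Dehn twist about a cycle $v$, or about the boundary of a neighbourhood of an arc $v$. For a compact surface $F$ with $r$ boundary circles, $\Mod(F)$ is the mapping class group fixing boundary and marked points pointwise. For $\nu\in\Z^r$, the corresponding product of boundary twists is $t^\nu$.

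\subsection{Vanishing systems}

\begin{definition}\label{system}
A \textit{piece} is a compact subsurface $F$ with a set $V$ of cycles or arcs of $F$, of one of the following kinds.
\begin{enumerate}
\item $F$ is an unmarked annulus, and $V$ consists of its core.
\item $F$ is a disc with at least two marked points, and $V$ consists of all its arcs.
\item (\textit{Type $(k,m)$}, $k\geq2$.) $F$ is unmarked and is obtained by removing $m$ open discs from the double cover $\widehat F$ of a disc branched at $k+1$ points. The new boundary circles are the \textit{holes}. The set $V$ consists of the cycles that are isotopic in $\widehat F$ to the preimage of an arc between two branch points.
\end{enumerate}
A \textit{vanishing system} is an isotopy class of finite families of disjoint pieces in $S$, such that no boundary circle is null-homotopic in $S\smallsetminus P$ and no two annular pieces are isotopic. Equivalently, no complementary region is an unmarked disc or an unmarked annulus between two annular pieces.
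\end{definition}

For $k=2,3$ the set $V$ consists of all non-separating cycles. So in genus one any boundary circle may be regarded as a hole, as long as another one remains.

We use standard facts on essential subsurfaces (\cite{PR}, \cite[Chapters 1--4]{FM}). Let $F$ be the union of the pieces of a vanishing system, with $r$ boundary circles, and let $F^c$ be the closure of its complement. The components of $F$ and $F^c$, with marked points removed, are $\pi_1$-injective in $S\smallsetminus P$. A diffeomorphism which preserves $F$ and is isotopic to the identity is so through diffeomorphisms preserving $F$. If $\Gamma_F$ is the group of classes preserving $F$ and each of its boundary circles, then
\begin{equation}\label{glue}
1\to\Z^r\xrightarrow{\ \nu\mapsto(t^{-\nu},t^\nu)\ }\Mod(F^c)\times\Mod(F)\to\Gamma_F\to1
\end{equation}
is exact.

The set $V$ of a piece fills it and has connected intersection graph. A vanishing system is therefore determined by the union $\sigma$ of the sets $V$. We identify it with $\sigma$, and write $F_\sigma$ for the union of its pieces. The vanishing systems form a $\Gamma$-poset $\VV$ under reverse inclusion. If $\tau\subseteq\sigma$, then $F_\tau$ can be isotoped into $F_\sigma$. Thus to give $\tau\subseteq\sigma$ is to give, in every piece $(F,V)$ of $\sigma$, a vanishing system contained in $V$.

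\begin{lemma}\label{subpieces}
Let $(F,V)$ be a piece of type $(k,m)$.
\begin{enumerate}
\item Let $(F',V')$ be a piece of genus at least two with $F'\subseteq F$ and $V'\subseteq V$. A boundary circle of $F'$ is null-homotopic in $\widehat F$ if and only if it is a hole of $F'$.
\item If $m=0$, taking preimages gives a bijection from the isotopy classes of families of disjoint subdiscs, each with at least two branch points, to the vanishing systems contained in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $\widehat F$ a hyperbolic metric invariant under the covering involution $\iota$. Call a cycle \textit{symmetric} if it is the preimage of an arc. Its geodesic is preserved and reversed by $\iota$, so it contains exactly two fixed points and is itself the preimage of an arc. Two such geodesics that meet once do so in a fixed point. Hence:
\begin{enumerate}[label=(\alph*)]
\item a chain of distinct symmetric cycles is the preimage of a chain of arcs, and its regular neighbourhood is isotopic to the preimage of a subdisc;
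\item three distinct disjoint symmetric cycles cannot each meet a fourth one exactly once.
\end{enumerate}

For (1), let $F'$ have type $(j,l)$ with $j\geq4$. Choose a standard chain $c_1,\dots,c_j$ in $\widehat F'$ and a parallel copy $c_1'$ of $c_1$, such that all holes lie in a disc $D$ between $c_1$ and $c_1'$ and away from $c_2$. All these cycles lie in $V'$, so they are symmetric in $\widehat F$. Their intersection numbers distinguish $c_1,\dots,c_j$ from each other and $c_1'$ from $c_3$. By (b), $c_1$ and $c_1'$ bound an annulus in $\widehat F$. This annulus cannot contain $c_3\cup c_4$, so it contains the pair of pants bounded by $c_1$, $c_1'$ and $\partial D$. Therefore $\partial D$ bounds a disc in $\widehat F$ containing $D\cap F'$, and the holes are null-homotopic. Adding this disc to $F'$ gives a regular neighbourhood of the chain. By (a), the other boundary circles lie over a circle enclosing $j+1$ branch points, so they are not null-homotopic.

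For (2), consider a piece of a system contained in $V$. If its genus is at least two, it has no holes by (1). If its genus is one, it has at most two boundary circles by (b). In all cases it is a regular neighbourhood of a chain, and its cycles form the orbit of that chain under the twists about its members. By (a) it is the preimage of a subdisc, with the evident set of cycles. The geodesic chains of different pieces are disjoint, so the subdiscs can be taken disjoint. Injectivity follows from the Birman--Hilden theorem, by which a symmetric cycle determines its arc.
\end{proof}

\begin{observation}\label{types}
A \textit{labelling} of a vanishing system is a numbering of its boundary circles, and a labelling of a curve is a numbering of its branches. The $\Gamma$-orbits of labelled vanishing systems correspond bijectively to the equisingularity classes of labelled admissible curves, and likewise without labels. Annuli, discs and pieces of type $(k,m)$ correspond to nodes, collisions and points of type $A_{k,m}$, and complementary regions to components of $N$.

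Indeed, both sides are classified by the dual graph with numbered edges, together with the set of outer branches at each singular point of genus at least two. For curves this follows from Lemma \ref{automorphisms}. For systems, the holes of a piece of genus at least two are determined by $V$, by Lemma \ref{subpieces}(1) with $F'=F$. The holes can be permuted, and two outer circles exchanged, by diffeomorphisms preserving $V$. The claim now follows from the classification of surfaces.
\end{observation}

\subsection{The Charney--Lee categories}

For $\sigma\in\VV$, let $\Delta_\sigma\subseteq\Mod(F_\sigma)$ be generated by the $t_v$, $v\in\sigma$. It is the product of the corresponding groups $\Delta_V$ of the pieces. It maps to the stabiliser of $\sigma$ in $\Gamma$, but not always injectively. If $\tau\subseteq\gamma\sigma$, the inclusion $\gamma^{-1}F_\tau\subseteq F_\sigma$ induces a homomorphism
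\[
\gamma^*\colon\Delta_\tau\to\Delta_\sigma,\qquad t_v\mapsto t_{\gamma^{-1}v}.
\]

\begin{construction}
The strict $(2,1)$-category $\CL$ has the vanishing systems as objects. A $1$-morphism $\sigma\to\tau$ is an element $\gamma\in\Gamma$ with $\tau\subseteq\gamma\sigma$. A $2$-morphism $\gamma\Rightarrow\gamma'$ is an element $a\in\Delta_\sigma$ with $\gamma'=\gamma a$ in $\Gamma$. Vertical composition is multiplication, and horizontal composition is
\[
(\gamma_2,a_2)\circ(\gamma_1,a_1)=(\gamma_2\gamma_1,\ \gamma_1^*(a_2)\,a_1).
\]
For a saturated stack $\X$ of admissible curves, $\CL(\X)$ is the full subcategory on the systems that correspond to curves of $\X$ under Observation \ref{types}.
\end{construction}

For stable curves the objects are the admissible curve systems, and $\Delta_\sigma\subseteq\Gamma$ is free abelian. So $\CL(\Mbar_{g,n})$ is the category $\CL_S$ of \cite{OJ}.

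\section{Versal families and their monodromy}\label{versal}

For a curve $C$, let $B_C$ be the product of the miniversal bases of its special points. A family over a complex space $T$ is \textit{versal} if at every $\xi\in T$ the inducing map of germs $T\to B_\xi:=B_{C_\xi}$ is smooth. Curves have no local-to-global obstructions, so smooth charts of $\mathcal G_{g,n}$ are versal. The locus of depth zero is denoted $T^\circ$.

\subsection{The model families}

For the node we use the miniversal family $xy=b$. For a collision of $m$ points we use the line with $m$ points summing to zero. For $E_6$, $E_7$ and $E_8$ we use the usual quasi-homogeneous unfoldings. We now construct models for $A_{k,m}$.

\begin{construction}\label{unproject}
Let $\F\to B$ be a flat family of reduced Gorenstein curves over an integral base. Let $s$ be a section which generically lies in the smooth locus, with ideal $I$. The fibres of $I$ are torsion-free, so their higher $\mathcal Ext$ sheaves into $\OO$ vanish. Hence $I^\vee$ is flat over $B$ and commutes with base change, and $L=I^\vee/\OO$ is a line bundle on $s(B)$. Multiplication by $1\in I^\vee$ gives sequences
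\begin{equation}\label{sym}
0\to\Sym^{j-1}I^\vee\to\Sym^jI^\vee\to L^{\otimes j}\to0,\qquad j\geq1.
\end{equation}
They are right exact. By induction on $j$ they are exact with flat terms, since the kernel on the left lies in a flat sheaf and vanishes over the generic point of $B$.

Thus $\rho\colon\F^+=\Proj\Sym I^\vee\to\F$ is flat over $B$ and commutes with base change. The zero scheme $q$ of the section $1$ of $\OO(1)$ is both a section over $B$ and a relative Cartier divisor, so it lies in the smooth locus. We put $\F'=\F^+\smallsetminus q$. It is affine over $\F$.

Consider a fibre $X$ which meets $s$ in a point $y$ with ideal $\mm$. Write $\mm^\vee=\OO+\C u$ near $y$. Then $X'$ is the spectrum of $\OO[U]/(aU-au\mid a\in\mm)$. If $y$ is smooth, this is $X\smallsetminus y$. If $y$ is singular, then $\mm^\vee$ is a ring in which $\mm$ is an ideal of colength two, and $U\mapsto(u,U)$ gives an isomorphism
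\[
\OO_{X'}\cong\mm^\vee\times_{\mm^\vee/\mm}\C[U],
\]
because both sides are extensions of $\C[U]$ by $\mm$. So a node is replaced by a line meeting its two branches in two nodes. At a point of type $A_{j,l}$, the ring $\mm^\vee$ is obtained by dropping the last condition in \eqref{ring}, and the point is replaced by one of type $A_{j,l+1}$.
\end{construction}

Let $\F_{k,0}\to B_{k,0}=\C^k$ be the family $w^2=x^{k+1}+b_2x^{k-1}+\dots+b_{k+1}$. Inductively, put $B_{k,m+1}=\F_{k,m}$. Let $\F_{k,m+1}$ be the result of applying Construction \ref{unproject} to the diagonal section of $\F_{k,m}\times_{B_{k,m}}\F_{k,m}\to\F_{k,m}$.

\begin{proposition}\label{models}
The map $\F_{k,m}\to B_{k,m}$ is a flat map of integral affine varieties with the following properties.
\begin{enumerate}
\item It is the complement of disjoint sections in the smooth locus of a flat projective family of curves.
\item It is equivariant for actions of $\Gm$ with positive weights. The central fibre is $A_{k,m}$. The other fibres have smaller depth, and their singularities are nodes or of type $A_{j,l}$ with $l\leq m$.
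\item It is versal, and miniversal at the origin.
\end{enumerate}
\end{proposition}
\begin{proof}
All this is classical for $m=0$. Assume it for $m$. The new total space is integral, being flat over an integral base with integral generic fibre. Applying the construction to the projective family gives (1). The weights are positive by \eqref{sym}, since $L$ has positive weight at the origin. The rest of (2) follows from the description of the fibres: the depth at $(b,y)$ is $d(b)+1$ if $y$ is singular, and $d(b)$ otherwise.

For (3), let $(X,y)$ be the central fibre of $\F_{k,m}$ with its singular point. The germ of $B_{k,m+1}$ is formally smooth over $\Def(X,y)$, by base change from $B_{k,m}\to\Def(X)$. In particular, every deformation of $(X,y)$ over an Artin ring $R$ is induced from it. So the construction defines a map $\Def(X,y)\to\Def(X^+,q)$. We claim that this is an equivalence.

For a deformation in its image, $R\rho_*\OO(jq)=\Sym^jI^\vee$ for large $j$. By descending induction with \eqref{sym}, this holds for all $j\geq0$. The case $j=0$ recovers the original deformation, with section $\rho q$.

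Conversely, take any deformation of $(X^+,q)$ over $R$. Since $R^1\rho_*\OO(jq)$ vanishes on the closed fibre, the sheaves $M_j=\rho_*\OO(jq)$, $j\geq0$, are flat over $R$ and reduce to $\Sym^j\mm^\vee$. So $M_0$ is a deformation of $X$, and $q$ gives a section with ideal $I=\rho_*\OO(-q)$. Multiplication gives maps $M_1\to I^\vee$ and $\Sym^jM_1\to M_j$. Their targets are flat and they are isomorphisms on the closed fibre, so they are isomorphisms. As $\OO(q)$ is relatively ample, the given deformation is $\Proj\bigoplus M_j=\Proj\Sym I^\vee$. This proves the claim.

The restriction $\Def(X^+,q)\to\Def(X')$ is smooth, because $X^+$ is a curve which is smooth at $q$. So the new family is versal at the origin. It is versal everywhere by openness of versality and the $\Gm$-action. A versal base is the product of a miniversal one and a manifold along which the singularity is constant. By (2) this manifold is a point.
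\end{proof}

We say that a singularity is \textit{listed} if it is a node or of type $A_{k,m}$, $E_6$, $E_7$ or $E_8$. This class is closed under deformation. For curves with listed singularities we take $B_C$ to be the product of the model bases.

\subsection{Exit paths in versal families}\label{exit}

Let $T$ be versal with listed singularities. Near $\xi$ it is the product of a ball with a neighbourhood of the origin in $B_\xi$. The action of $\R_{>0}$ makes $B_\xi$ an open cone on a compact stratified space, and the cone point is the only point of maximal depth. So $T$ is conically stratified, its strata are manifolds, and the family is locally analytically trivial along each stratum.

Let $\Pi(T)$ be Lurie's $\infty$-category of exit paths. Its representations are the constructible sheaves (\cite[Theorem A.9.3]{HA}). This equivalence is natural in stratified maps, and the three conditions at the end of Section \ref{stacks} hold for $T$ (\cite{PT}, \cite{HPT}). The core of $\Pi(T)$ is the disjoint union of the strata. Compact families of exit simplices starting at $\xi$ can be shrunk into a conical neighbourhood, in which $\xi$ is initial. Hence
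\begin{equation}\label{under}
\Pi(T)_{\xi/}\simeq\Pi(B_\xi).
\end{equation}
In particular, a map between versal bases which respects the families induces equivalences on under-categories.

Let $\Lambda(T)$ be the space of morphisms of $\Pi(T)$ with target in $T^\circ$. By \eqref{under}, the source map $\Lambda(T)\to\Pi(T)^\simeq$ has fibre $B_\xi^\circ$ over $\xi$. Let $\E(T)$ be the fibre of the target map $\Lambda(T)\to T^\circ$ over a base point $\eta$. It is the core of $\Pi(T)_{/\eta}$.

Given $f\colon\xi\to\eta$, transport the Milnor fibres of the special points of $C_\xi$ along $f$, taking a small disc for a collision. We obtain a subsurface $F_f\subseteq C_\eta$. Its boundary circles correspond to the branches of $C_\xi$, and its complementary regions to the components of the normalisation. By the local product structure, these data are locally constant in $f$ up to isotopy. If $\xi$ has depth one, then $f$ has a vanishing cycle or a vanishing arc. In general, let $\sigma_f$ be the set of vanishing cycles and arcs of all $f'\colon\xi'\to\eta$ with $d(\xi')=1$ through which $f$ factors. By \eqref{under}, it is the union of the corresponding sets for the models of the special points.

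\subsection{Monodromy}

\begin{proposition}\label{monodromy}
Let $B$ be the model base of a node, a collision or $A_{k,m}$. Let $F$ be the Milnor fibre, with $r$ boundary circles, and $V$ the set of vanishing cycles or arcs.
\begin{enumerate}
\item $(F,V)$ is a piece of the corresponding kind.
\item $B^\circ$ is aspherical, and the monodromy is an isomorphism $\pi_1B^\circ\to\Delta_V$.
\item The stabiliser of $V$ in $\Mod(F)$ is generated by $\Delta_V$ and the boundary twists.
\item For $\nu\in\Z^r$, the twist $t^\nu$ lies in $\Delta_V$ if and only if $\nu\in\pi_1\T$. It is then the monodromy along an orbit of $\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
Along an orbit of $\nu\in\pi_1\T$ the family is trivial, while the coordinates on the boundary rotate according to $\nu$. So the monodromy is $t^\nu$. The claims are now clear for the node and the collision, where $\pi_1B^\circ=\Mod(F)$.

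For $A_{k,m}$, let $\Sigma$ be a smooth affine fibre, so that $F$ is a compact core of $\Sigma$. The pure mapping class group $\PMod(\Sigma)$ is the quotient of $\Mod(F)$ by the central subgroup $\Z^r$ of boundary twists. Since $\pi_1\T$ injects into $\Z^r$, it suffices to prove (1), asphericity, that the monodromy has image $\Delta_V$, and that
\begin{equation}\label{stab}
\pi_1B^\circ/\pi_1\T\longrightarrow\operatorname{Stab}_{\PMod(\Sigma)}(V)
\end{equation}
is an isomorphism. We use induction on $m$.

Let $m=0$. Then $B^\circ$ is a configuration space and $\pi_1B^\circ$ is the braid group on $k+1$ strands. The vanishing cycles are the preimages of arcs, and half twists map to Dehn twists. By the Birman--Hilden theorem the braid group injects into $\Mod(F)$, so the kernel of its map to $\PMod(\Sigma)$ is central. The full twist generates the centre. It maps to $1$ for odd $k$ and to $\iota$ for even $k$, so the kernel is $\pi_1\T$. A class preserving $V$ sends the standard chain to the preimage of a chain of arcs, by (a) in the proof of Lemma \ref{subpieces}. After composing with a braid, it fixes every cycle of the chain. It then preserves all their orientations or reverses them all, so it is $1$ or $\iota$ by the Alexander method. For odd $k$ the class $\iota$ is not pure. So \eqref{stab} is onto.

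Now denote the data for $m+1$ by primes. The map $B'^\circ\to B^\circ$ is a bundle with fibre $\Sigma$, and $\Sigma'=\Sigma\smallsetminus p$. So $B'^\circ$ is aspherical, and $\pi_1\Sigma\subseteq\pi_1B'^\circ$ acts by point pushing. The points of depth one in $B'$ are the smooth points of the fibres of depth one over $B$. Hence filling in $p$ maps $V'$ onto $V$. Point pushing is transitive on the lifts of a non-separating cycle, so $V'$ is the full preimage of $V$. This proves (1), and shows that the stabiliser of $V'$ is the preimage of that of $V$. Comparing
\[
1\to\pi_1\Sigma\to\pi_1B'^\circ/\pi_1\T\to\pi_1B^\circ/\pi_1\T\to1
\]
with the Birman exact sequence proves \eqref{stab}. In particular, $\pi_1B'^\circ$ injects into $\Mod(F')$.

By the Picard--Lefschetz formula, $\pi_1B'^\circ$ contains $\Delta_{V'}$. This is a normal subgroup which maps onto $\Delta_V=\pi_1B^\circ$. The push along a simple loop representing an element of $V$ is $t_at_{a'}^{-1}$ with $a,a'\in V'$. Such loops normally generate $\pi_1\Sigma$, because a chain generates $\pi_1\widehat F$ and each hole cobounds a pair of pants with two cycles of $V$. So $\Delta_{V'}=\pi_1B'^\circ$.
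\end{proof}

\section{Inductive calculation of the local exit paths}\label{inductive}

The monodromy describes exit paths from the origin of a model base. We now describe the exit paths from all its strata.

\begin{proposition}\label{local}
Let $B$ and $(F,V)$ be as in Proposition \ref{monodromy}. Then $\E(B)$ is discrete, and $f\mapsto\sigma_f$ is a bijection from $\E(B)$ to the set of vanishing systems contained in $V$. Moreover, $F_{\sigma_f}=F_f$.
\end{proposition}
\begin{proof}
For the node, both sets have two elements. For $B_{k,0}$, a connected stratum consists of the polynomials whose roots have given multiplicities. Over it, $\Lambda(B)$ is a bundle whose base is a configuration space of distinct roots and whose fibre is the product of the configuration spaces into which the multiple roots split. So it is aspherical. Cabling identifies its fundamental group with the stabiliser, in the braid group, of the family of discs around the multiple roots. Hence $\E(B)$ is the set of isotopy classes of families of disjoint subdiscs with at least two points each, and Lemma \ref{subpieces}(2) applies. For a collision, use pure braids in the same argument.

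Assume the result for $B=B_{k,m}$, with family $\F$ and base fibre $\Sigma$. Let $B'=\F$, with base point $p\in\Sigma$, base fibre $\Sigma\smallsetminus p$ and vanishing cycles $V'$. We regard punctures as marked points. Let $\mathfrak W$ and $\mathfrak W'$ be the sets of vanishing systems contained in $V$ and $V'$. Let $\mathfrak W^+$ be the set of representatives of systems $\tau\in\mathfrak W$ with $p\notin\partial F_\tau$, up to isotopies fixing $p$.

\smallskip

\textit{Step 1: a bijection $\mathfrak W^+\to\mathfrak W'$.} We define the map according to the position of $p$.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is in a complementary region, change nothing.
\item If $p$ is in an annular piece, replace that piece by two parallel annuli, one on either side of $p$.
\item If $p$ is in a piece of type $(j,l)$, cut a new hole around $p$ to get a piece of type $(j,l+1)$.
\end{enumerate}
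The result is contained in $V'$, because $V'$ is the full preimage of $V$.

For the inverse, take a system in $\mathfrak W'$ and let $Q\subseteq\Sigma$ be the complementary region containing $p$, with $p$ filled in. Suppose that $Q$ is a disc. The adjacent piece is not an annulus, since the cycles in $V'$ are non-separating. If its genus is at least two, then $\partial Q$ is one of its holes by Lemma \ref{subpieces}(1). If its genus is one, we may regard $\partial Q$ as a hole, since $\Sigma$ is not closed. So adding $Q$ to the piece undoes (c). If $Q$ is an annulus between two annular pieces, merging the three undoes (b). In all other cases, the pieces already form a vanishing system in $\Sigma$, and we are in case (a).

\smallskip

\textit{Step 2: the fibres of $\mathfrak W^+\to\mathfrak W$.} Fix a representative of $\tau\in\mathfrak W$, and let $Q$ run through the components of $\Sigma\smallsetminus\partial F_\tau$. These are $\pi_1$-injective, so
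\begin{equation}\label{fibre}
\coprod_Q\operatorname{fib}_p(Q\to\Sigma)
\end{equation}
is discrete. It is the set of components of the preimage of $\Sigma\smallsetminus\partial F_\tau$ in the universal cover $(\widetilde\Sigma,\tilde p)$. We claim that it is the fibre over $\tau$.

An element of that fibre has the form $\phi(F_\tau)$ with $\phi$ isotopic to the identity. Send it to the component containing $\tilde\phi^{-1}(\tilde p)$, where $\tilde\phi$ is the canonical lift. This is well defined, since a diffeomorphism which is isotopic to the identity and preserves $F_\tau$ is so through diffeomorphisms preserving $F_\tau$. It is clearly surjective. If $\phi$ and $\psi$ give the same component, an isotopy supported in one $Q$ arranges that $\tilde\phi^{-1}(\tilde p)=\tilde\psi^{-1}(\tilde p)$. Then $\psi\phi^{-1}$ is isotopic to the identity relative to $p$, by the Birman exact sequence.

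\smallskip

\textit{Step 3: the fibres of $\E(B')\to\E(B)$.} The projection $B'\to B$ sends connected strata into strata, so it induces a functor of exit paths. Let $f\in\E(B)$ start at $b$, and put $\tau=\sigma_f$. By moving the base point along $f$, we may assume that $f$ is a short radial path. Let $\Phi$ be the fibre of $\Lambda(B')\to\Lambda(B)$ over $f$. The target map sends $\Phi$ to $\Sigma$, and the fibre we seek is $\operatorname{fib}_p(\Phi\to\Sigma)$.

Over a stratum of $B$, the smooth and singular loci of $\F$ are fibre bundles, by local triviality and Proposition \ref{models}(1). So the source map sends $\Phi$ to $\F_b^{\mathrm{sm}}\sqcup\F_b^{\mathrm{sing}}$, and its fibre over $y$ is the fibre of the map of local links $B'^\circ_{(b,y)}\to B_b^\circ$. If $y$ is smooth, this fibre is contractible. If $y$ is singular, the germ of $B'\to B$ is the product of the model family of $y$ with an identity map, and the fibre is the Milnor fibre of $y$.

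Lift $f$ to exit paths ending at the points of $Q$. If $Q$ is a Milnor fibre, use the $\R_{>0}$-action on the model family. Otherwise, use a trivialisation of $\F$ outside the Milnor balls. By the previous paragraph, this gives an equivalence $\coprod_QQ\to\Phi$ over $\Sigma$. So the fibre over $f$ is \eqref{fibre} as well.

\smallskip

By induction we obtain an equivalence $\E(B')\simeq\mathfrak W^+\cong\mathfrak W'$. It remains to see that it sends $f'$ to $\sigma_{f'}$, with support $F_{f'}$. Dragging the end point to $p$ has the same effect on both, so we may take for $f'$ one of the lifts just described. If $f'$ starts at a smooth point, the Milnor fibres and vanishing cycles are unchanged, which is (a). If it starts at a node, Construction \ref{unproject} produces two nodes separated by a once-punctured line, which is (b). If it starts at a point of type $A_{j,l}$, the new family is locally induced from $\F_{j,l+1}$. The new Milnor fibre is then the old one with a hole around $p$. Its vanishing cycles form the full preimage of the old ones, as shown in the proof of Proposition \ref{monodromy}. This is (c).
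\end{proof}

\section{Determining the stratified homotopy types}\label{global}

\subsection{The exit path category}

\begin{proposition}\label{existence}
Let $\X\subseteq\mathcal G_{g,n}$ be an open substack with listed singularities. Then $\X$ admits an exit path $\infty$-category, whose core is the disjoint union of the homotopy types of the strata. A versal family $T\to\X$ induces a functor $\Pi(T)\to\Pi(\X)$ which is an equivalence on under-categories. In particular, $\Pi(\X)_{C/}\simeq\Pi(B_C)$.
\end{proposition}
\begin{proof}
The spaces $T_j$ of the \v Cech nerve are versal. The face maps are locally projections $U\times\R^e\to U$, so pullback along them preserves limits as well as colimits. Hence limits and colimits in $\Shv(\X)$ are computed on $T_0$. The first and third conditions therefore follow from those for $T_0$. Moreover, $\Shv^{\mathrm{cbl}}(\X)\simeq\Fun(\Pi,\mathcal S)$ for $\Pi=\varinjlim\Pi(T_\bullet)$.

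Let $W_{i,j}$ be the space of functors $[i]\to\Pi(T_j)$, and put $W_i=\varinjlim_jW_{i,j}$. All transition functors are equivalences on under-categories by \eqref{under}. So the first vertex maps $W_{i,j}\to W_{0,j}$ form a cartesian transformation in $j$. By descent for spaces (\cite[Theorem 6.1.3.9]{HTT}),
\[
W_{i,j}\simeq W_{0,j}\times_{W_0}W_i .
\]
The Segal condition for $W_\bullet$ can be checked after pulling back the first vertex along the surjection $W_{0,0}\to W_0$, where it becomes that of $\Pi(T_0)$. In the same way, the depth-preserving part of $W_1$ is equivalent to $W_0$. So $W_\bullet$ is a complete Segal space, and therefore presents $\Pi$. It is conservative over a poset, hence idempotent complete. This proves the claims about the core and about $T_0$.

For general $T$, apply the same argument to the versal families $T\times_\X T_\bullet$. They present $\Pi(T)$ and map to $T_\bullet$.
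\end{proof}

These functors are determined by pullback of constructible sheaves, so they are natural. In particular, if a compact Lie group $K$ acts on $T$ and its family, we get a functor from the homotopy orbits $\Pi(T)_{hK}$ to $\Pi(\X)$.

Let $\Pi$ be the exit path $\infty$-category of the stack of all curves with listed singularities. If $\X$ is a saturated open substack of this stack, then $\Pi(\X)\to\Pi$ is an equivalence on under-categories and an inclusion of components on cores, so it is fully faithful. Fix $\eta\in\M_{g,n}\simeq B\Gamma$ and identify its curve with $S$. The notation $\Lambda$, $\E$, $F_f$ and $\sigma_f$ of Section \ref{exit} carries over to $\Pi$. By Proposition \ref{existence},
\begin{equation}\label{toeta}
\Map(C,\eta)\simeq\operatorname{fib}(B_C^\circ\to B\Gamma).
\end{equation}

\begin{proposition}\label{core}
The subspace of $\E$ of exit paths with admissible source is discrete, and $f\mapsto\sigma_f$ is a bijection from it to $\VV$.
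\end{proposition}
\begin{proof}
By Proposition \ref{monodromy}(1) and admissibility, $\sigma_f$ is a vanishing system with support $F_f$. The claim is clear for sources of depth zero. For sources with $r>0$ branches, labellings define principal bundles for the symmetric group on both sides, and the map lifts equivariantly. So it suffices to treat labelled objects.

Fix a labelled system $\sigma$. Put $F=F_\sigma$, and let $\Gamma_\sigma\subseteq\Gamma_F$ be the stabiliser of the labelled system. Let $\mathcal Z$ be the corresponding equisingularity class of labelled curves (Observation \ref{types}). It is open and closed in the labelled cover of a stratum. Let $\Lambda_{\mathcal Z}$ be the pullback of $\Lambda$ to $\mathcal Z$. We must show that $\Lambda_{\mathcal Z}\to B\Gamma$ is equivalent to $B\Gamma_\sigma\to B\Gamma$. Choose labelled models for the special points. Let $B$ and $\T\subseteq(\C^*)^r$ be the products of their bases and tori, and let $K\subseteq\T$ be the compact torus.

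\smallskip

\textit{The stratum.} Let $\mathcal N_\ell$ be the moduli space of pointed curves $N$, of the topological type of the normalisation, with an $\ell$-jet of a coordinate at each branch. The space $\mathcal N_1$ is a $K(\Mod(F^c),1)$. This includes the rational components with two distinguished points, which contribute $\C^*$ or a point. Choose $\ell$ larger than the conductor exponents. Let $H$ be the group of $\ell$-jets of coordinate changes at the branches that preserve the local rings of the models. A family over a stratum is locally trivial near its special points. It therefore amounts to a family of normalisations with coordinates up to $H$, so that
\begin{equation}\label{crimp}
\mathcal Z=[\mathcal N_\ell/H].
\end{equation}
By Lemma \ref{automorphisms}, $H$ is a semidirect product of $\T$ and a unipotent group.

We replace jets by actual coordinates. Fix $e>2g+1$. Let $Y$ parametrise curves $N$ with a coordinate $z_\beta$ at each branch, such that $z_\beta^{-e}$ extends to a rational function on its component with no other pole. By Riemann--Roch, $Y\to\mathcal N_1$ is a bundle of affine spaces. So $Y\to\mathcal N_\ell$ is a $\T$-equivariant map and a homotopy equivalence. Let $Y_1\subseteq Y$ be the open subset where the coordinates extend to disjoint embedded closed unit discs, containing no marked points away from their centres. Multiplying all coordinates by a large real number preserves $Y_1$ and moves any compact subset of $Y$ into it. Hence $Y_1\simeq Y$, and $(Y_1)_{hK}\to\mathcal Z$ is a weak equivalence.

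\smallskip

\textit{A tubular neighbourhood.} Over a small $K$-invariant conical neighbourhood $B_\epsilon$ of the origin, extend each model coordinate $z_\beta$ holomorphically to the model family near the annulus $1/2\leq|z_\beta|\leq1$. By averaging, we may take the extension to be $K$-equivariant. Remove the discs $|z_\beta|\leq1/2$ from $N$, and use the coordinates to glue in the part of the model fibres enclosed by the circles $|z_\beta|=1$. This gives a $K$-equivariant family over $Y_1\times B_\epsilon$. It is versal by construction, and over $Y_1\times\{0\}$ it is the family just considered.

We obtain a map $(Y_1\times B_\epsilon^\circ)_{hK}\to\Lambda_{\mathcal Z}$ over the equivalence $(Y_1)_{hK}\to\mathcal Z$. By Proposition \ref{existence} it is an equivalence on fibres. So it is an equivalence.

\smallskip

\textit{The fundamental group.} By Proposition \ref{monodromy}(2), $Y_1\times B_\epsilon^\circ$ is aspherical with fundamental group $\Mod(F^c)\times\Delta_\sigma$. Its monodromy in $\Gamma$ is given by glueing. An orbit of $\nu\in\pi_1K$ rotates the coordinates on both sides of the glueing circles, so it represents $(t^{-\nu},t^\nu)$. By \eqref{glue} and Proposition \ref{monodromy}(3) and (4), the sequence
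\begin{equation}\label{sequence}
1\to\pi_1K\xrightarrow{\ \nu\mapsto(t^{-\nu},t^\nu)\ }\Mod(F^c)\times\Delta_\sigma\to\Gamma_\sigma\to1
\end{equation}
is exact. The long exact sequence of the Borel construction now shows that $\Lambda_{\mathcal Z}$ is aspherical, and that its fundamental group maps isomorphically onto $\Gamma_\sigma$.
\end{proof}

\begin{theorem}\label{main}
Let $\X\subseteq\mathcal G_{g,n}$ be a saturated open substack of admissible curves. Then $\X$ admits an exit path $\infty$-category, and $\Pi(\X)\simeq\CL(\X)$.
\end{theorem}
\begin{proof}
It suffices to identify the full subcategory of $\Pi$ on the admissible curves with $\CL$. For $\sigma\in\VV$, let $f_\sigma\colon C_\sigma\to\eta$ be the exit path given by Proposition \ref{core}. Every admissible curve is equivalent in $\Pi$ to some $C_\sigma$.

Consider first $\Pi_{/\eta}$. The core of its under-category at $f_\sigma$ is $\E(B_{C_\sigma})$, which is the product of the spaces $\E(B)$ of the models. By Proposition \ref{local} this is the set $\{\tau\in\VV\mid\tau\subseteq\sigma\}$. The mapping space from $f_\sigma$ to $f_\tau$ is the fibre over $f_\tau$ of the map from this core to $\E$. By Proposition \ref{core}, it is contractible if $\tau\subseteq\sigma$ and empty otherwise. So the admissible part of $\Pi_{/\eta}$ is the $\Gamma$-poset $\VV$.

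By \eqref{toeta} and Proposition \ref{monodromy}(2), we have $\Map(C_\sigma,\eta)\simeq\Gamma\hq\Delta_\sigma$, where $\gamma$ corresponds to $\gamma f_\sigma\simeq f_{\gamma\sigma}$. The fibre of
\[
f_\tau\circ-\colon\Map(C_\sigma,C_\tau)\to\Map(C_\sigma,\eta)
\]
over $\gamma$ is the mapping space from $f_{\gamma\sigma}$ to $f_\tau$ in $\Pi_{/\eta}$. Hence
\[
\Map(C_\sigma,C_\tau)\simeq\{\gamma\in\Gamma\mid\tau\subseteq\gamma\sigma\}\hq\Delta_\sigma ,
\]
and our full subcategory is a $(2,1)$-category.

It remains to compare compositions. The $1$-morphism labelled $\gamma$ is the essentially unique morphism $\phi$ equipped with a homotopy $f_\tau\phi\simeq\gamma f_\sigma$. By this uniqueness, composition of $1$-morphisms is coherently given by multiplication in $\Gamma$. A $2$-morphism $\gamma\Rightarrow\gamma'$ is a homotopy between $\gamma f_\sigma$ and $\gamma'f_\sigma$. Equivalently, it is an automorphism of $f_\sigma$ in $\Pi_{C_\sigma/}$ over $\gamma^{-1}\gamma'$, that is, an element of $\Delta_\sigma$ over $\gamma^{-1}\gamma'$. Vertical composition multiplies these elements, and postcomposition with a $1$-morphism leaves them unchanged.

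Precomposition with $\gamma\colon\sigma\to\tau$ acts by a homomorphism $\Delta_\tau\to\Delta_\sigma$. The generator $t_v$ is obtained by precomposition from the meridian of a point of depth one. So it is sent to the twist about the corresponding vanishing cycle or arc, which is $t_{\gamma^{-1}v}$. The homomorphism is therefore $\gamma^*$. These operations determine the horizontal composition, which agrees with that of $\CL$.
\end{proof}

\subsection{The exact range}

\begin{proposition}\label{finite}
Let $\sigma\in\VV$. The map $\Delta_\sigma\to\Gamma$ is injective if and only if all curves in the corresponding equisingularity class have finite automorphism groups. Hence, for $\X$ as in Theorem \ref{main}, $\CL(\X)$ is equivalent to a $1$-category if and only if $\X$ is Deligne--Mumford.
\end{proposition}
\begin{proof}
By \eqref{sequence}, the kernel is the group of $\nu\in\pi_1\T$ with $t^\nu=1$ in $\Mod(F^c)$. This imposes no condition on a once-marked disc. It requires opposite entries at the two ends of an unmarked annulus, and zero entries on all other regions.

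Such a $\nu$ is realised by a $\Gm$-action on the pointed normalisation, supported on the rational components with two distinguished points. Choose linear coordinates at the branches on these components, and impose the model singularities. The action descends to the resulting curve. So if $\nu\neq0$, this curve has infinitely many automorphisms.

Conversely, let $C$ be in the class. As it has no dangling component, $\Aut(C)^0$ is a torus acting only on the rational components with two distinguished points. By Lemma \ref{automorphisms}, a non-trivial cocharacter gives a non-zero $\nu$ as above.
\end{proof}

\begin{lemma}\label{dangling}
If the singularities of $C$ are nodes or of type $A_{k,m}$ but $C$ is not admissible, then $\pi_1B_C^\circ\to\Gamma$ is not injective.
\end{lemma}
\begin{proof}
The source is the product of the groups $\Delta_V$, and the map is induced by the inclusions of the Milnor fibres. A bridge between two nodes gives two twists with the same image.

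Suppose now that a boundary circle $\beta$ of a Milnor fibre $(F,V)$ bounds an unmarked disc in $S$ outside $F$. If $F$ is an annulus or has only one boundary circle, then $t_\beta$ lies in $\Delta_V$ by Proposition \ref{monodromy}(4), and it is a non-trivial element of the kernel.

Otherwise, there is a cycle $e$ with $t_eV=V$ which cobounds a pair of pants with $\beta$ and another boundary circle. If $m>0$, arrange that one of the two circles is a hole; then $e$ is trivial or peripheral in $\widehat F$. If $m=0$, then $k$ is odd, and we take the preimage of a circle around $k$ branch points; then $t_e$ is the lift of a braid. Since $F$ has positive genus, $e$ is not peripheral in $F$. Since $V$ fills $F$, there is a $c\in V$ with $c'=t_e(c)\neq c$. After capping $\beta$ the cycle $e$ becomes peripheral, so $c$ and $c'$ become isotopic. Thus $t_{c'}t_c^{-1}$ is a non-trivial element of the kernel.
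\end{proof}

\begin{theorem}\label{sharp}
Let $\M_{g,n}\subseteq\X\subseteq\mathcal G_{g,n}$ be an open substack. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item every singularity occurring in $\X$ is a complete intersection or of type $A_{k,m}$;
\item whether a Gorenstein curve belongs to $\X$ depends only on its dual graph.
\end{enumerate}
If $\X$ is a stratified $K(\pi,1)$, then it is Deligne--Mumford and all its curves are admissible. The converse holds if $\X$ is saturated.
\end{theorem}
\begin{proof}
The converse is Theorem \ref{main} with Proposition \ref{finite}. So let $\X$ be a stratified $K(\pi,1)$.

We first show, without (i) or (ii), that no singularity in $\X$ deforms to $E_6$. Otherwise, by openness, $\X$ contains a curve $C$ whose only special point is an $E_6$. It lies in the open substack $j\colon\X'\to\X$ of curves of depth at most $6$. A Gorenstein singularity with $\mu\leq6$ either has genus at most two, or is unibranch of genus three. In the latter case its symmetric semigroup is $\langle2,7\rangle$ or $\langle3,4\rangle$, so it is $A_6$ or $E_6$. Hence Proposition \ref{existence} applies to $\X'$.

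As $\X'$ is a union of strata, the fully faithful functor $j_!$ preserves constructible sheaves. Its right adjoint $j^*$ preserves colimits, so $j_!$ preserves atomic objects. Thus $\Pi(\X')$ is a full subcategory of $\Pi(\X)$, and so is a $1$-category. Formula \eqref{toeta} holds in $\Pi(\X')$ too, and shows that $\pi_1B_C^\circ\to\Gamma$ is injective. This contradicts Wajnryb's theorem that the geometric monodromy of $E_6$, which maps the Artin group $\pi_1B_C^\circ$ to the mapping class group of the Milnor fibre, has non-trivial kernel (\cite{Waj}).

Next we show that all singularities in $\X$ are nodes or of type $A_{k,m}$. Under (i), this follows from Lemma \ref{adjacent}. Under (ii), it suffices to exclude singularities of genus $h\geq3$. Such a singularity can be replaced by any Gorenstein one with the same genus and number of branches. So it suffices to find, for every $m\geq0$, a Gorenstein singularity $X_m$ of genus $h$ with $m+1$ branches that deforms to $E_6$.

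Let $X_0$ have ring $\OO=\C[z^4,z^6,z^{2h-3}]$. It is a unibranch complete intersection of genus $h$ and multiplicity at least three, so it deforms to $E_6$ by Lemma \ref{adjacent}. Define $X_m$ by \eqref{ring}, with $\OO^+=\OO+\C z^{2h-1}$ and with $\lambda$ the coefficient of $z^{2h-1}$. The conductor count of Section \ref{stacks} shows that $X_m$ is Gorenstein of genus $h$. Apply Construction \ref{unproject} to the constant family $X_m$ over a line, with a section moving away from the singular point. This deforms $X_{m+1}$ to $X_m$, as required.

Now Proposition \ref{existence} applies to $\X$ itself. Hence $\pi_1B_C^\circ\to\Gamma$ is injective for every $C$ in $\X$. So $C$ is admissible by Lemma \ref{dangling}, and has finitely many automorphisms by Proposition \ref{finite}.
\end{proof}

\begin{example}
Battistella's stack $\Mbar{}^{(1)}_{2,2}$ is a proper Deligne--Mumford compactification of $\M_{2,2}$ by curves with singularities $A_1,\dots,A_5$ (\cite{Bat}). In particular it is smooth. It contains a curve with a dangling $A_5$-singularity, so it is not a stratified $K(\pi,1)$.
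\end{example}

\subsection{Consequences}

\begin{corollary}\label{exodromy}
Let $\X$ be a saturated open substack of admissible curves.
\begin{enumerate}
\item For compactly generated $\mathcal C$, we have $\Shv^{\mathrm{cbl}}(\X;\mathcal C)\simeq\Fun(\CL(\X),\mathcal C)$.
\item The homotopy type of $\X$ is $|\CL(\X)|$.
\item If $\X$ is Deligne--Mumford and $R$ is a ring, then $\Shv^{\mathrm{cbl}}(\X;\mathcal D(R))$ is the derived $\infty$-category of the abelian category of functors from $\CL(\X)$ to $R$-modules.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\CL(\X)\simeq\varinjlim\Pi(T_\bullet)$. Part (1) follows from exodromy with coefficients in $\mathcal C$ for the $T_j$ (\cite{PT}), and part (2) from $|\Pi(T_j)|\simeq T_j$. For (3), combine (1) with the equivalence $\Fun(J,\mathcal D(R))\simeq\mathcal D(\Fun(J,R\text{-Mod}))$, which holds for every small $1$-category $J$.
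\end{proof}

\begin{proposition}\label{two}
For the stack of all curves in $\mathcal G_{g,n}$ with listed singularities, and for each of its saturated open substacks, the exit path $\infty$-category is a $(2,1)$-category. In particular, this holds for the stack of all curves with $ADE$ singularities.
\end{proposition}
\begin{proof}
By Proposition \ref{existence}, each mapping space is a fibre of a map from a stratum of some $B_C$ to a stratum of the stack. It suffices to show that the former has no homotopy above degree one, and the latter none above degree two.

The connected strata of $B_{k,0}$, and of the bases for nodes and collisions, are configuration spaces. A connected stratum of $B_{k,m+1}$ is a finite cover of a connected stratum of $B_{k,m}$, or a bundle of open curves over one. For type $E$ the base is $\mathfrak h/W$, and the depth is the rank of the stabiliser (\cite{Bri}). A connected stratum is then finitely covered by the complement of the restriction of the Coxeter arrangement to a flat. This restriction is simplicial, and complexified simplicial arrangements have aspherical complements (\cite{Del}). So the connected strata of $B_C$ are aspherical.

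A singular or collision stratum of the stack has components that are finitely covered by quotients $[\mathcal N_\ell/H]$ as in \eqref{crimp}; that description did not use admissibility. For $\ell\geq2$ the space $\mathcal N_\ell$ is aspherical, since dangling components contribute contractible factors. The algebraic group $H$ is solvable, so its components are aspherical. Hence the quotient is a $2$-type. The open stratum is $B\Gamma$.
\end{proof}

\appendix

\section{Complete intersections adjacent to \texorpdfstring{$E_6$}{E6}}

The following belongs to the classical theory of adjacencies of Arnold and Giusti. We include a proof in the form needed above.

\begin{lemma}\label{adjacent}
A reduced complete intersection curve singularity which is neither a node nor of type $A_{k,m}$ deforms to $E_6$.
\end{lemma}
\begin{proof}
By openness of versality, the relation ``deforms to'' is transitive. We argue by embedding dimension.

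A plane singularity $f=0$ is of type $A$ or $D$ unless its $3$-jet is zero or a cube. In that case we may take the $3$-jet to be a multiple of $x^3$. Then $f+\epsilon(x^3+y^4)$ has an $E_6$ at the origin for small $\epsilon\neq0$.

In embedding dimension three, let $f_1,f_2$ be the equations. By the classification of pencils of conics, the pair of their quadratic parts is equivalent to $(x^2+y^2+z^2,yz)$ or $(x^2+y^2,yz)$, or else lies in the closure of the orbit of $(yz,x^2)$ or of $(x^2+yz,xy)$. In the first two cases the singularity is
\[
S_\mu=(x^2+y^2+z^{\mu-3},yz)=A_{\mu-2,2}
\]
for some $\mu\geq5$ (\cite{Giu}). So after a deformation we may assume that the quadratic parts are one of the last two pairs. Let $c$ be the cubic part of $f_2$. In each case we deform to a plane singularity whose $3$-jet is zero or a cube.

For $(yz,x^2)$, choose a linear form $l(y,z)$ such that $c(0,y,z)-yz\,l$ is a cube or zero. Consider $(f_1+\epsilon x,\ f_2+\epsilon xl)$. The first equation gives $x=-yz/\epsilon$ up to terms of order three in $y,z$. The second then has $3$-jet $c(0,y,z)-yz\,l$.

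For $(x^2+yz,xy)$, factor $x^3+\epsilon c(x,0,z)=l_\epsilon q_\epsilon$, with a linear form $l_\epsilon\to x$ and a quadratic form $q_\epsilon\to x^2$ as $\epsilon\to0$. Consider
\[
\big(f_1+\epsilon y+q_\epsilon-x^2,\ \ f_2+y(l_\epsilon-x)\big).
\]
The first equation gives $y=-q_\epsilon/\epsilon$ up to terms of order three in $x,z$. The second then has $3$-jet $c(x,0,z)-l_\epsilon q_\epsilon/\epsilon=-x^3/\epsilon$.

In embedding dimension $e\geq4$, first deform so that the quadratic parts of $f_1$ and $f_2$ are general. They cut out a smooth quartic curve in a general $\mathbb P^3\subseteq\mathbb P^{e-1}$. Choose an osculating plane of this curve, defined by linear forms $l_3,\dots,l_{e-1}$, and replace $f_i$ by $f_i+\epsilon l_i$ for $i\geq3$. The result has embedding dimension three, and its pencil of conics has a base point of multiplicity at least three. So it is not of type $S_\mu$, and the previous case applies.
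\end{proof}

\end{document}
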